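# OPTIMAL REGRESSION ON A LATENT VARIABLE WHEN THE MEASUREMENT OPERATOR IS UNKNOWN

Claude

*Autonomous unpublished manuscript*

We estimate a regression function of smoothness $s$ whose $d$-dimensional regressor is seen only through proxies with unknown, nonclassical error laws, as in the model of Hu and Schennach. No calibration data are available. For measurement operators that are ill-posed of degree $t$, we prove that the optimal rate for a known operator remains attainable when $s>t+d/2$. For a scalar regressor this threshold is sharp, and the minimax exponent is $s/\max\{2s+2t+1,\,4t+2\}$. The estimator is computed by convex programming and adapts to $s$.

## 1. Introduction.

*Inverse problems without calibration.* Let $X$ be an unobserved random vector with density $f$ on $D=[0,1]^d$. The goal is to recover

$$m(x)=\mathbb E[W\mid X=x] \tag{1.1}$$

from $n$ independent copies of an outcome $W$ and two proxies $Y_1,Y_2$. All observed vectors take values in $\mathbb R^d$ and are conditionally independent given $X$. The conditional density $k_j$ of $Y_j$ defines the measurement operator and its adjoint,

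$$K_jg(y)=\int_D k_j(y\mid x)g(x)\,dx,\qquad K_j^*a(x)=\mathbb E[a(Y_j)\mid X=x]. \tag{1.2}$$

The data are informative about $K_1f$ and $K_1(mf)$, so this is an ill-posed inverse problem. Both operators are unknown, and they need not be convolutions.

Hoffmann and Reiss [12] showed that an unknown elliptic operator does not slow down estimation, provided it is observed as accurately as the data. Such an observation presupposes that the instrument can be fed known inputs. Here the input is never seen, and the operator has to be learned from the proxies alone. We ask whether their conclusion survives, in two models.

- **Model A.** We observe $(W,Y_1,Y_2)$, with $\mathbb E[Y_2\mid X]=X$ and $m$ invertible. This is the regression form of the model of Hu and Schennach [13].
- **Model B.** We observe in addition a vector $Z$ with $\mathbb E[Z\mid X]=X$, and $m$ need not be invertible. The extra measurement may be as crude as a binary variable.

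*Main results.* Suppose that $m$ has Hölder smoothness $s$ and that $K_1,K_2$ are ill-posed of degree $t$. If $s>t+d/2$, the minimax risk in uniform norm is, in both models, of exact order

$$(\log n/n)^{s/(2s+2t+d)}. \tag{1.3}$$

No faster rate is possible even when the operators are known convolutions. Ignorance of the error laws therefore costs at most a constant factor. No smoothness of $f$ is required.

If $d=1$ and $s\le t+1/2$, the minimax risk is

$$(\log n/n)^{s/(4t+2)}, \tag{1.4}$$

up to a factor of at most $\log n$. This is polynomially slower than (1.3) when $s<t+1/2$. For $t>3/2$, no fixed number of further replicates removes the loss.

Identification in [13] rests on diagonalizing an operator with continuous spectrum. We avoid this step. For $d=1$ and nonreal $z$, the equation

$$\mathbb E[(Z-z)\,a(Y_1)\mid Y_2]=1 \tag{1.5}$$

involves observables only, and it forces $K_1^*a(x)=1/(x-z)$. It is a *linear* inverse problem with error in the operator. We solve it by a penalized wavelet method and combine the solutions into weights for a local polynomial fit. These weights converge slowly, but their errors cancel in the fit as far as $m$ is close to a polynomial. This cancellation yields (1.3).

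*Organization of the paper.* Earlier work is reviewed in Section 2. Section 3 gives the assumptions and the reduction to linear equations. The estimator is defined in Section 4, the results are stated in Section 5, and Section 6 proves them. Technical statements and classical tools are collected in the Appendix.

## 2. Related approaches with an unknown operator.

*Calibrated operators.* Efromovich and Koltchinskii [8] and Hoffmann and Reiss [12] observe the operator in noise. In the instrumental regression of Hall and Horowitz [11] it is estimated from an observed regressor. Our ellipticity condition is a Hölder-scale analogue of Assumption 3.1 in [12].

*Additive errors.* For a known convolution and $d=1$, Fan and Truong [10] obtained the exponent in (1.3), and Delaigle, Fan and Carroll [6] constructed local polynomial estimators. Schennach [17] and Delaigle, Hall and Meister [7] use repeated measurements to handle unknown additive errors. For symmetric errors, [7] recovers the known-error rates under smoothness conditions. These methods depend on the Fourier basis diagonalizing the operator.

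*Nonclassical errors.* Hu and Schennach [13] proved identification for general injective operators; see Schennach [18] for a survey of the resulting literature. They also proposed a sieve likelihood estimator, whose distribution theory concerns a finite-dimensional parameter. Evdokimov and Zeleneev [9] obtain nonparametric rates when the error variance tends to zero. For a latent variable with finitely many values, see Bonhomme, Jochmans and Robin [3]. To our knowledge, no minimax rate was known for regression on a continuous latent variable with nonclassical errors of fixed size.

*Borrowed tools.* Solving an equation given one proxy in order to control a function of the other is the idea behind the bridge functions of Miao, Geng and Tchetgen Tchetgen [15]. Our convex program is a variant of the matrix uncertainty selectors in [16] and [2]. Rational kernels built from resolvents are used by Colbrook, Horning and Townsend [5] to compute spectral measures. The bandwidth rule is that of Lepski [14].

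## 3. The model and its linearization.

### 3.1. *Assumptions.*

Fix $t>d$, put $\tau:=t+d/2$, and fix an integer $s_+>\tau$. We consider $0<s\le s_+$ and large $n$. The constants in $\lesssim$ and $\sim$ depend only on $d,t,s,s_+$, the wavelet basis, and the constants $M,\kappa,L$ introduced below. The Hölder space $C^s$ consists of functions with bounded derivatives up to order $\lceil s\rceil-1$, those of top order being Hölder continuous with the remaining exponent.

Let $(\psi_\lambda)$ be an orthonormal basis of $L^2(\mathbb R^d)$ formed by compactly supported $C^{s_+}$ wavelets that annihilate polynomials of degree $s_+$. The level is $|\lambda|\ge0$, and the scaling functions are counted at level $0$. Set

$$\|g\|_{\mathcal C^\sigma}:=\sup_\lambda 2^{|\lambda|(\sigma+d/2)}|\langle g,\psi_\lambda\rangle|,\qquad \|U\|_{\mathcal B}:=\sum_\lambda2^{|\lambda|t}|\langle U,\psi_\lambda\rangle|.$$

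These are norms of the Besov spaces $B^\sigma_{\infty,\infty}$ and $B^\tau_{1,1}$. Functions on $D$ are extended by zero. We abbreviate $\|g\|_*:=\|g\|_{\mathcal C^{-\tau}}$, so that

$$\Big|\int Ug\Big|\le\|U\|_{\mathcal B}\|g\|_*. \tag{3.1}$$

ASSUMPTION 3.1. We have $M^{-1}\le f\le M$ on $D$ and $k_1,k_2\le M$. Each observed vector $V$ satisfies $\mathbb E[e^{|V|/M}\mid X]\le M$.

ASSUMPTION 3.2. For $j=1,2$ and every bounded $g$ on $D$,

$$\|K_jg\|_{\mathcal C^t}\le M\|g\|_\infty,\qquad M^{-1}\|g\|_{\mathcal C^{-t-d/2}}\le\|K_jg\|_{\mathcal C^{-d/2}}\le M\|g\|_{\mathcal C^{-t-d/2}}.$$

Assumption 3.2 is a quantitative form of the injectivity required in [13]. It holds for every operator that shifts the scale $(\mathcal C^\sigma)$ isomorphically by $t$. Examples are convolutions with Laplace errors ($d=1$, $t=2$) or gamma errors, and invertible elliptic pseudodifferential operators of order $-t$. The latter allow the shape and spread of the error to vary with $X$.

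The parameter classes consist of all laws satisfying both assumptions and the following conditions.

- In Model A, $s>1$ and $m$ extends to a bijection of $\mathbb R^d$ such that $\nabla m$ and $\nabla(m^{-1})$ have $C^{s-1}$-norm at most $M$.
- In Model B, $m$ extends to a function of $C^s$-norm at most $M$.

We write $\mathcal M(s)$ for either class. The following notation lets us treat them together.

| | $Z$ | $\zeta$ | $T$ | $\nu$ |
|---|---|---|---|---|
| Model A | $W$ | $m$ | $Y_2$ | $m^{-1}$ |
| Model B | $Z$ | identity | $W$ | $m$ |

In both cases $Y_1,Y_2,Z$ are conditionally independent given $X$, the map $\zeta$ is bi-Lipschitz, and

$$\mathbb E[Z\mid X]=\zeta(X),\qquad \mathbb E[T\mid X,Y_1]=\nu(\zeta(X)). \tag{3.2}$$

### 3.2. *Linear equations for local weights.*

For a location $v\in\mathbb R^d$ and a dyadic bandwidth $h\le1/2$, put

$$\Xi:=\frac{Z-v}{h},\qquad \xi(u):=\frac{\zeta(u)-v}{h},\qquad q(\xi):=\prod_{k=1}^N(k^2+|\xi|^2),\quad N:=2s_++d.$$

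For polynomials $p$ we seek functions $a[p]$ with $K_1^*a[p]\approx(p/q)(\xi)$. They are defined through a family $a$ of unknown functions and a family of residuals $\mathcal R_\iota(a)$.

*The case $d=1$.* There is one unknown $a_w$ for each root $w\in\{\pm i,\dots,\pm Ni\}$ of $q$, with $a_{\bar w}=\overline{a_w}$. For $\deg p<2N$ we set

$$\mathcal R_w(a):=(\Xi-w)a_w(Y_1)-1,\qquad a[p]:=\sum_w\frac{p(w)}{q'(w)}a_w. \tag{3.3}$$

*The case $d\ge2$.* There is one real unknown $a_\alpha$ for each multi-index with $|\alpha|\le2N$, and $a[\sum p_\alpha\xi^\alpha]:=\sum p_\alpha a_\alpha$. With $e_k$ the $k$th unit vector, the residuals are

$$\mathcal R_0(a):=a[q](Y_1)-1,\qquad \mathcal R_{\alpha,k}(a):=\Xi_ka_\alpha(Y_1)-a_{\alpha+e_k}(Y_1),\quad|\alpha|<2N. \tag{3.4}$$

For a family $F$ of functions on $D$, let $\rho_\iota(F)$ and $F[p]$ be the same expressions with $\xi$ in place of $\Xi$ and $F$ in place of $a$. The residuals are affine in $\Xi$, so conditional independence gives

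$$\mathbb E[\mathcal R_\iota(a)\psi_\mu(Y_2)]=\big\langle K_2\big(\rho_\iota(K_1^*a)f\big),\psi_\mu\big\rangle. \tag{3.5}$$

The equations $\rho_\iota(F)=0$ are solved by $F^\circ_w=1/(\xi-w)$ when $d=1$, and by $F^\circ_\alpha=\xi^\alpha/q(\xi)$ when $d\ge2$. In both cases $F^\circ[p]=(p/q)(\xi)$.

## 4. A nonlinear estimation method.

### 4.1. *Inversion.*

Write $\mathbb E_n$ for the sample mean and put

$$\delta:=\sqrt{\log n/n},\qquad \Lambda:=\{\lambda:\ 2^{|\lambda|d}\le\delta^{-1},\ \operatorname{supp}\psi_\lambda\cap[-n,n]^d\ne\varnothing\}.$$

Among families $a$ with components in the span of $(\psi_\lambda)_{\lambda\in\Lambda}$, let $\hat a$ be a measurable minimizer of

$$\max_{\iota}\max_{\mu\in\Lambda}\big|\mathbb E_n[\mathcal R_\iota(a)\psi_\mu(Y_2)]\big|+\frac\delta h|a|_1. \tag{4.1}$$

Here $|a|_1$ is the sum of the moduli of all wavelet coefficients. This is a convex program of size polynomial in $n$.

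### 4.2. *Smoothing.*

For $|\alpha|,|\alpha'|\le s_+$ define

$$\hat\Gamma_{\alpha\alpha'}:=h^{-d}\,\mathbb E_n\big[\hat a[\xi^{\alpha+\alpha'}](Y_1)\big],\qquad \hat b_\alpha:=h^{-d}\,\mathbb E_n\big[T\,\hat a[\xi^\alpha](Y_1)\big].$$

Fix a constant $\kappa\geq 1$. A point $v$ of the grid $\mathcal V:=n^{-1}\mathbb Z^d\cap[-\kappa,\kappa]^d$ is *accepted* if $\|\hat\Gamma^{-1}\|\le\kappa$. In that case we set $\hat\nu(v):=(\hat\Gamma^{-1}\hat b)_0$. For $x\in\mathcal V\cap D$ the estimator $\hat m_h(x)$ is

- in Model A, an accepted $v$ that minimizes $|\hat\nu(v)-x|$;
- in Model B, the projection of $\hat\nu(x)$ onto $[-\kappa,\kappa]^d$, provided $x$ is accepted.

Undefined values are set to zero, and $\hat m_h$ is extended to $D$ by nearest neighbors. The smallest bandwidth we use is a dyadic $h_0$ with

$$h_0^{2\tau}\sim\delta\log^2n. \tag{4.2}$$

## 5. Results.

### 5.1. *Minimax rates of convergence.*

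THEOREM 5.1. *Let $\kappa$ be sufficiently large. The following bounds hold in both models.*

- *For $s>t+d/2$ and $h\sim\delta^{1/(s+\tau)}$,*
$$\sup_{\mathcal M(s)}\mathbb E\|\hat m_h-m\|_{L^\infty(D)}\lesssim(\log n/n)^{s/(2s+2t+d)}.$$
- *For $d=1$, $s\le t+1/2$ and $h=h_0$,*
$$\sup_{\mathcal M(s)}\mathbb E\|\hat m_h-m\|_{L^\infty(D)}\lesssim(\log n/n)^{s/(4t+2)}\log n.$$

For the lower bounds, introduce the exponent

$$r(s,t,d):=\frac{s}{\max\{2s+2t+d,\ 4t+2\}}.$$

THEOREM 5.2. *Let $M$ be sufficiently large. In both models,*

$$\inf_{\hat m}\sup_{\mathcal M(s)}\mathbb E\|\hat m-m\|_{L^\infty(D)}\gtrsim(\log n/n)^{r(s,t,d)},\qquad \inf_{\hat m}\sup_{\mathcal M(s)}\mathbb E\|\hat m-m\|_{L^1(D)}\gtrsim n^{-r(s,t,d)}.$$

*With the exponent $s/(2s+2t+d)$, these bounds hold even if $f$ is known and $K_1=K_2$ is a known convolution. If $t>1+d/2$, all assertions persist when any fixed number $L\geq 2$ of conditionally i.i.d. unbiased proxies is observed.*

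For $d=1$ the two theorems determine the minimax exponent for every admissible $s$, and in every $L^p$-loss. As an example, take errors as smooth as Laplace errors, so that $t=2$. For $s=3$ the known-operator exponent $3/11$ is attained. For $s=2$ the exponent drops from $2/9$ to $1/5$.

Two gaps remain. For $d=1$ and $s\le t+1/2$ our bounds differ by a logarithmic factor. For $d\ge2$ and $s\le t+d/2$ we do not determine the minimax rate.

The upper bound uses $T$ only through (3.2) and its exponential moment. In Model B we may therefore replace $W$ by an indicator of $W$, or by a bounded function $\varphi(Y_2)$. This estimates conditional probabilities of the outcome, and the functions $K_2^*\varphi$, at the rates given by their smoothness.

### 5.2. *Adaptation.*

Let $\hat h$ be the largest dyadic $h\in[h_0,1/2]$ such that

$$\|\hat m_h-\hat m_{h'}\|_{L^\infty(D)}\le\kappa'\delta(h')^{-\tau}\qquad\text{for all dyadic }h'\in[h_0,h].$$

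This rule uses $t$ but not $s$.

COROLLARY 5.3. *Fix $s_-\in(\tau,s_+]$, and choose first $\kappa$ and then $\kappa'$ sufficiently large. Then $\hat m_{\hat h}$ satisfies the bounds of Theorem 5.1 for every $s\in[s_-,s_+]$ and, if $d=1$, for every admissible $s\le\tau$.*

## 6. Proofs.

### 6.1. *Proof of Theorem* 5.1.

Fix $v\in\mathcal V$ and a dyadic $h\in[h_0,1/2]$, and treat each coordinate of $T$ separately. Put

$$x_v:=\zeta^{-1}(v),\qquad |u|_h:=|u-x_v|+h,\qquad A_h:=h^{d-\tau}\ge1,\qquad g:=\nu\circ\zeta.$$

Let $P$ be the Taylor polynomial of $\nu$ at $v$ of degree $\lceil s\rceil-1$, and write $\Theta(\xi):=P(v+h\xi)=\sum\theta_\alpha\xi^\alpha$. Then

$$\theta_0=\nu(v),\qquad|\theta_\alpha|\lesssim h^{|\alpha|},\qquad|g-\Theta(\xi)|\lesssim h^s|\xi|^s\ \text{ on }D. \tag{6.1}$$

Set $\hat F:=K_1^*\hat a$ and $\hat\rho_\iota:=\rho_\iota(\hat F)$. The argument rests on four statements, which are proved in the Appendix.

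PROPOSITION 6.1 (Stability of the inversion). *There is an event $\Omega$ of probability at least $1-1/n$, not depending on $(v,h)$, on which the following holds.*

(a) *For $S\in\{1,T\}$ and every $a$ in the span of $(\psi_\lambda)_{\lambda\in\Lambda}$, we have $|(\mathbb E_n-\mathbb E)[Sa(Y_1)]|\lesssim\delta|a|_1$.*

(b) *Suppose some family $F$ has components of $\mathcal B$-norm $\lesssim A_h$ and satisfies $\|\rho_\iota(F)f\|_*\lesssim\delta A_h/h$ for all $\iota$. Then*

$$|\hat a|_1\lesssim A_h,\qquad\|\hat\rho_\iota f\|_*\lesssim\delta A_h/h. \tag{6.2}$$

Call $\Upsilon=p/q$ a *symbol of order $-k$* if $p$ is a fixed polynomial of degree at most $2N-k$.

LEMMA 6.2 (Two identities). *There are symbols $\Upsilon_{\alpha\iota}$ of order $-1$, and polynomials $Q_{\alpha\iota}$ of bounded degree with bounded coefficients, such that*

$$\hat F[\xi^\alpha]=\frac{\xi^\alpha}{q(\xi)}+\sum_\iota\Upsilon_{\alpha\iota}(\xi)\hat\rho_\iota,\qquad|\alpha|\le2s_+, \tag{6.3}$$

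$$\Theta(\xi)\hat F[\xi^\alpha]-\hat F[\Theta\xi^\alpha]=h\sum_\iota Q_{\alpha\iota}(\zeta)\hat\rho_\iota,\qquad|\alpha|\le s_+. \tag{6.4}$$

*For $d=1$, $\Upsilon_{\alpha w}$ is a constant multiple of $1/(\xi-w)$.*

The factor $h$ in (6.4) is the cancellation described in the Introduction.

We say that $U$ *has size $c(R)$ in $C^\beta$* if it agrees on $D$ with a sum $\sum_RU_R$ over $R\in\{h,2h,4h,\dots,1\}$, where

- $\|U_R(x_v+R\,\cdot)\|_{C^\beta}\lesssim c(R)$;
- $|u|_h\sim R$ on the support of $U_R$ for $R<1$, and $U_1$ is supported in a fixed ball.

We then identify $U$ with this sum.

LEMMA 6.3 (Sizes and norms). (a) *If $U$ has size $c(R)$ in $C^\beta$ with $\tau<\beta\le s_+$, then $\|U\|_{\mathcal B}\lesssim\sum_Rc(R)R^{d-\tau}$.*

(b) *Let $\Upsilon$ be a symbol of order $-k$, $k\in\{0,1\}$. Then $\Upsilon(\xi)$ has size $(h/R)^k$ in $C^s$, and in $C^{s_+}$ if $\zeta$ is affine. The function $(g-\Theta(\xi))\Upsilon(\xi)$ has size $R^s(h/R)^k$ in $C^s$.*

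LEMMA 6.4 (Galerkin correction). *Let $d=1$, let $w$ be a root of $q$, and let $U$ have size $hR^{\beta-1}$ in $C^\beta$ with $0<\beta\le\tau$. Then there is $\tilde U$ such that, with $\mathcal E:=(\xi-w)(\tilde U-U)$ on $D$,*

$$\|\tilde U\|_{\mathcal B}\lesssim h^{1+\beta-\tau}\log^2(1/h),\qquad\|\mathcal Ef\|_*\lesssim h^{\beta+\tau},\qquad\Big|\int\frac{\mathcal Ef}{\xi-w}\Big|\lesssim h^{1+\beta}.$$

*The main decomposition.* We work on $\Omega$ and assume (6.2), which is verified below in each case. Put

$$\Gamma_{\alpha\alpha'}:=h^{-d}\int_D\frac{\xi^{\alpha+\alpha'}}{q(\xi)}f.$$

By Proposition 6.1(a) and (6.3),

$$\hat\Gamma_{\alpha\alpha'}-\Gamma_{\alpha\alpha'}=O(\delta h^{-\tau})+h^{-d}\sum_\iota\int\Upsilon_{\alpha+\alpha',\iota}(\xi)\hat\rho_\iota f. \tag{6.5}$$

By (3.2), (6.3) and (6.4), we have $(\hat b-\hat\Gamma\theta)_\alpha=I+II+III$ with

$$I:=h^{-d}(\mathbb E_n-\mathbb E)\big[T\hat a[\xi^\alpha](Y_1)-\hat a[\Theta\xi^\alpha](Y_1)\big],$$

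$$II:=h^{-d}\int_D(g-\Theta(\xi))\frac{\xi^\alpha}{q(\xi)}f,\qquad III:=h^{-d}\sum_\iota\int U_\iota\hat\rho_\iota f,$$

where $U_\iota:=(g-\Theta(\xi))\Upsilon_{\alpha\iota}(\xi)+hQ_{\alpha\iota}(\zeta)$.

Proposition 6.1(a) gives $|I|\lesssim\delta h^{-\tau}$. Since $|\xi|^{s+|\alpha|}/q(\xi)$ is integrable, (6.1) and a change of variables give $|II|\lesssim h^s$. By Lemma 6.3(b), $U_\iota$ has size $hR^{s-1}$ in $C^s$, the polynomial part being assigned to $R=1$. We claim that

$$\|\hat\Gamma-\Gamma\|=o(1),\qquad|\hat b-\hat\Gamma\theta|\lesssim h^s+\delta h^{-\tau}, \tag{6.6}$$

uniformly in $v$. This is asserted for all $h\geq h_0$ if $s>\tau$, and for $h=h_0$ if $d=1$ and $s\le\tau$.

*The case $s>\tau$.* Since $\tau>d$, Lemma 6.3 shows that $\|\Upsilon(\xi)\|_{\mathcal B}\lesssim A_h$ for every symbol of order $0$ or $-1$. Hence Proposition 6.1(b) applies with $F=F^\circ$, and (6.2) holds. By (3.1), the right-hand side of (6.5) is of order

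$$\delta h^{-\tau}+h^{-d}A_h^2\,\delta/h\lesssim\delta h^{-2t-1}\le\delta h_0^{-2\tau}=o(1).$$

Moreover $\|U_\iota\|_{\mathcal B}\lesssim\sum_RhR^{s-1+d-\tau}\lesssim h$. Therefore $|III|\lesssim h^{-d}\delta A_h=\delta h^{-\tau}$, which proves (6.6).

*The case $d=1$, $s\le\tau$, $h=h_0$.* Let $\xi_0(u):=\zeta'(x_v)(u-x_v)/h$ and split

$$\frac1{\xi-w}=F_0+F_1,\qquad F_0:=\frac1{\xi_0-w},\qquad F_1:=\frac{\xi_0-\xi}{(\xi-w)(\xi_0-w)}.$$

Lemma 6.3, applied to the tangent line of $\zeta$, gives $\|F_0\|_{\mathcal B}\lesssim A_h$. In Model B we have $F_1=0$. In Model A put $\beta_0:=\min\{s-1,1\}>0$. On bounded sets, $(\xi_0-\xi)(x_v+R\,\cdot)$ has $C^1$-norm $\lesssim R^{1+\beta_0}/h$. Hence $F_1$ has size $hR^{\beta_0-1}$ in $C^{\beta_0}$.

Take $F_w:=F_0+\tilde F_1$, with $\tilde F_1$ from Lemma 6.4 (and $\tilde F_1=0$ in Model B). Then $\|F_w\|_{\mathcal B}\lesssim A_h$ and $\rho_w(F)=\mathcal E$. By (4.2),

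$$\|\mathcal Ef\|_*\lesssim h^{\beta_0+\tau}\lesssim\delta h^{-\tau}=\delta A_h/h.$$

So (6.2) holds again.

Now let $U$ be any function as in Lemma 6.4. Since $\hat\rho_w/(\xi-w)=\hat F_w-1/(\xi-w)$,

$$\int U\hat\rho_wf=\int\tilde U\hat\rho_wf-\int\mathcal E\hat F_wf+\int\frac{\mathcal Ef}{\xi-w}.$$

By (3.1) and (6.2), the first term is $\lesssim h^{1+\beta}\delta h^{-2\tau}\log^2n\lesssim h^{1+\beta}$. The second equals $\int\hat a_wK_1(\mathcal Ef)$, so Assumption 3.2 bounds it by $M|\hat a|_1\|\mathcal Ef\|_*\lesssim h^{1+\beta}$. The third is bounded in Lemma 6.4. Consequently,

$$\Big|\int U\hat\rho_wf\Big|\lesssim h^{1+\beta}. \tag{6.7}$$

With $U=U_w$ and $\beta=s$, this gives $|III|\lesssim h^s$. In (6.5) we apply (3.1) to $F_0$ and (6.7) to $F_1$. The resulting bound is $O(\delta h^{-2\tau})$, plus $O(h^{\beta_0})$ in Model A, and it tends to zero. This proves (6.6).

*Conclusion.* At every accepted $v$, (6.6) yields

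$$|\hat\nu(v)-\nu(v)|\le\kappa|\hat b-\hat\Gamma\theta|\lesssim\epsilon:=h^s+\delta h^{-\tau}.$$

Suppose $v$ is within $\sqrt d/n$ of $\zeta(D)$. As $\zeta$ is bi-Lipschitz, $\xi(D)$ meets a fixed ball in a set of measure $\gtrsim1$. By compactness, polynomials of degree at most $s_+$ with unit coefficient norm have $L^2$-norm $\gtrsim1$ on any such set. Thus the smallest eigenvalue of $\Gamma$ is bounded below by a constant that does not depend on $\kappa$. For $\kappa$ large, all these grid points belong to $\mathcal V$ and are accepted.

In Model B we conclude that $|\hat m_h(x)-m(x)|\lesssim\epsilon$ on the grid. In Model A, the grid point $v$ nearest to $m(x)$ is accepted and satisfies $|\hat\nu(v)-x|\lesssim\epsilon$. The minimizer therefore satisfies $|m^{-1}(\hat m_h(x))-x|\lesssim\epsilon$, and the same conclusion follows because $m$ is Lipschitz. Passing from the grid to $D$ costs $n^{-\min\{s,1\}}\lesssim\epsilon$. Hence

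$$\|\hat m_h-m\|_{L^\infty(D)}\lesssim h^s+\delta h^{-\tau}\qquad\text{on }\Omega. \tag{6.8}$$

Off $\Omega$ the loss is bounded. For $s>\tau$ we insert $h\sim\delta^{1/(s+\tau)}$, which exceeds $h_0$. For $s\le\tau$ we use

$$\delta h_0^{-\tau}\lesssim h_0^\tau\le h_0^s\lesssim\delta^{s/(2\tau)}\log n.\qquad\square$$

### 6.2. *Proof of Theorem* 5.2.

We construct laws of $(W,Z,Y_1,\dots,Y_L)$, where either $L=2$ or $t>1+d/2$. They belong to Model B and, for $s>1$, to Model A once $Z$ is discarded. The idea is to reverse the sign of a small oscillation of $m$, and to hide the change by an orthogonal transformation of the kernel.

*An orthogonal matrix.* Let $H:=2^{2Ls_++1}$, and define the Prouhet–Thue–Morse signs $\sigma\in\{\pm1\}^H$ by

$$\sum_{i=0}^{H-1}\sigma_iy^i=\prod_{j=0}^{2Ls_+}(1-y^{2^j}).$$

The zero at $y=1$ shows that $\sigma$ is orthogonal to all polynomial sequences of degree at most $2Ls_+$. Let $\mathsf P\subset\mathbb R^H$ be the space of polynomial sequences of degree at most $Ls_+$, and put $\mathsf S:=\operatorname{diag}(\sigma)$. Then $\mathsf{SP}\perp\mathsf P$.

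Decompose $p\in\mathsf P$ as $p_++p_-$ along the two eigenspaces of $\mathsf S$, each of dimension $H/2$. Since $|p_+|=|p_-|$, the map $p_+\mapsto p_-$ is a well-defined linear isometry. Extend it to an isometry between the eigenspaces, and let $\mathsf E$ be its graph. Then $\mathsf P\subset\mathsf E$ and $\mathsf{SE}=\mathsf E^\perp$.

The dimension of $\mathsf E^\perp$ is even. Let $\mathsf A_\vartheta$ be the identity on $\mathsf E$ and the rotation by $\vartheta$ in each of $H/4$ orthogonal planes spanning $\mathsf E^\perp$. Then $\mathsf A_\vartheta$ is orthogonal and fixes $\mathsf P$ pointwise, and

$$\mathsf A_0=\mathrm{Id},\qquad\mathsf A_\pi^\top\mathsf S\mathsf A_\pi=-\mathsf S. \tag{6.9}$$

*The hypotheses.* Place in $D$ a number $\sim h^{-d}$ of disjoint blocks $B$, each made of $H$ cubes of side $h$ aligned in the direction $e_1$. A point of $B$ is written

$$u_B+h(z+ie_1),\qquad z\in[0,1)^d,\quad0\le i<H.$$

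For fixed $B$ and $z$, the values of a function at these $H$ points form a vector, which we call its *fiber*. Choose $\phi,\tilde\phi\in C_c^\infty((0,1)^d)$ with $\phi\ne0$ and $\tilde\phi=1$ on $\operatorname{supp}\phi$. Let $\Phi_B$ have fibers $\phi(z)\sigma$ on $B$ and vanish elsewhere. For signs $\omega=(\omega_B)$, put

$$f:=1,\qquad m_\omega(u):=u+h^s\sum_B\omega_B\Phi_B(u)\,e_1.$$

Given $X$, let the coordinates of $W$ and $Z$ be independent with values $\pm2$ and means $m_\omega(X)$ and $X$. The conditions on $m$ hold for small $h$ and large $M$. For Model A, note that $\nabla m_\omega-\mathrm{Id}=O(h^{s-1})$.

Let $G$ be the Bessel kernel of order $t$ (Appendix A.6), and put $k(y\mid u):=G(y-u)$. Define an operator $V_\omega$ that multiplies fibers by $\mathsf A_{\pi\tilde\phi(z)}$ on the blocks with $\omega_B=-1$, and is the identity elsewhere. We consider two families, in which the common kernel of the proxies is

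$$\text{(i)}\quad k,\qquad\qquad\text{(ii)}\quad k_\omega(y\mid\cdot):=V_\omega k(y\mid\cdot).$$

LEMMA 6.5. *For small $h$ and large $M$, both $k$ and $k_\omega$ are conditional densities with mean $u$ that satisfy Assumptions 3.1 and 3.2. Uniformly in $u\in D$, both are $\sim G(y)$.*

This is proved in Appendix A.5.

*The contribution of one block.* Let $\mathcal H:=L^2(dy/G(y))$. The fiber $\mathbf k$ of $u\mapsto k(\cdot\mid u)$ is an element of $\mathcal H^H$. Write $\mathbf k=\mathbf p+\mathbf d$, where $\mathbf p$ is its orthogonal projection onto polynomial sequences of degree less than $s_+$. The remainder $\mathbf d$ is a fixed linear function of the differences of order $s_+$ of $\mathbf k$. By (A.4),

$$\|\mathbf p_i\|\lesssim1,\qquad\|\mathbf d_i\|\lesssim h^{t-d/2},\qquad\text{and}\qquad\|\mathbf p_i-\mathbf p_0\|\lesssim h\ \text{ if }t>1+d/2. \tag{6.10}$$

Fix a value of $(W,Z)$. Its conditional probability given $X=u\in B$ is bounded below. It has the form $\pi_0(u)+\omega_Bh^s\Phi_B(u)\pi_1(u)$, where $\pi_0,\pi_1$ are fixed polynomials of degree at most $2$ in $u_1$. For $c\in\mathbb R^H$ and the fiber $\boldsymbol\pi$ of one of these polynomials, define

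$$\Psi(c,\boldsymbol\pi,\mathbf k):=\sum_ic_i\boldsymbol\pi_i\,\mathbf k_i^{\otimes L}\in\mathcal H^{\otimes L}.$$

The contribution of $B$ to the joint density of the observations is

$$h^d\int\Big\{\Psi(\mathbf 1,\boldsymbol\pi_0,\mathbf k')+\Psi\big(\omega_Bh^s\phi(z)\sigma,\boldsymbol\pi_1,\mathbf k'\big)\Big\}\,dz, \tag{6.11}$$

where $\mathbf k'$ is the fiber of the kernel in use.

We expand $\Psi$ according to the number of factors $\mathbf d$. In each term, the product $\Pi$ of $\boldsymbol\pi$ and the factors $\mathbf p$ is a polynomial sequence of degree at most $Ls_+$. The term without $\mathbf d$ vanishes when $c=\sigma$, so

$$\|\Psi(\sigma,\boldsymbol\pi,\mathbf k)\|\lesssim h^{t-d/2}. \tag{6.12}$$

Next let $\mathsf A=\mathsf A_\vartheta$, and let $c,c'$ be bounded vectors with $\mathsf A^\top\operatorname{diag}(c')\mathsf A=\operatorname{diag}(c)$. We claim that

$$\|\Psi(c',\boldsymbol\pi,\mathsf A\mathbf k)-\Psi(c,\boldsymbol\pi,\mathbf k)\|\lesssim h^{2t-d+1}. \tag{6.13}$$

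Indeed, $\mathsf A\mathbf k=\mathbf p+\mathsf A\mathbf d$, and for any two Hilbert-valued sequences $\mathbf x,\mathbf y$,

$$\sum_ic_i'(\mathsf A\mathbf x)_i\otimes(\mathsf A\mathbf y)_i=\sum_ic_i\,\mathbf x_i\otimes\mathbf y_i. \tag{6.14}$$

There are three kinds of terms.

- Terms with at most one factor $\mathbf d$ cancel exactly. Apply (6.14) with $\mathbf x=\mathbf 1$ or $\mathbf d$ and with $\mathbf y=\Pi$, using $\mathsf A\mathbf 1=\mathbf 1$ and $\mathsf A\Pi=\Pi$.
- In terms with two factors $\mathbf d$, the sequence $\Pi$ is constant up to $O(h)$. For $L=2$ this holds because $\Pi=\boldsymbol\pi$, and otherwise by (6.10). The constant part cancels by (6.14) with $\mathbf x=\mathbf y=\mathbf d$. The rest is $O(h^{2t-d+1})$.
- Terms with three or more factors $\mathbf d$ occur only when $t>1+d/2$. They are $O(h^{3(t-d/2)})=O(h^{2t-d+1})$.

This proves (6.13).

*The distance between hypotheses.* Let $\omega$ and $\omega'$ differ in one block. By Lemma 6.5 the joint densities are $\gtrsim\prod_jG(y_j)$. The $\chi^2$-divergence for one observation is thus controlled by the squared $\mathcal H^{\otimes L}$-norm of the change in (6.11), summed over the finitely many values of $(W,Z)$.

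In family (i), (6.12) gives

$$\chi^2\lesssim(h^dh^sh^{t-d/2})^2=h^{2s+2t+d}.$$

In family (ii) we apply (6.13) twice, first with $c=c'=\mathbf 1$ and then with $c=-c'=h^s\phi(z)\sigma$. The second application is justified by (6.9), since $\tilde\phi(z)=1$ whenever $\phi(z)\ne0$. This gives

$$\chi^2\lesssim(h^dh^{2t-d+1})^2=h^{4t+2}.$$

Write either bound as $h^\gamma$. For the uniform loss, use $\omega\equiv1$ and its neighbors. Their regression functions are separated by $\gtrsim h^s$, and their number is $\sim h^{-d}$. Fano's inequality applies when $nh^\gamma$ is a small multiple of $\log n$, and gives the bound $(\log n/n)^{s/\gamma}$. For the $L^1$-loss, each block carries a separation $\gtrsim h^{s+d}$. Assouad's lemma with $nh^\gamma\sim1$ gives the bound $n^{-s/\gamma}$. In family (i), both $f$ and the kernel are fixed. $\square$

### 6.3. *Proof of Corollary* 5.3.

We work on $\Omega$. For $s\in[s_-,s_+]$ the constant in (6.8) can be taken independent of $s$. Let $h^*\sim\delta^{1/(s+\tau)}$ be dyadic. For $h_0\le h'\le h^*$, the error of $\hat m_{h'}$ is $\lesssim\delta(h')^{-\tau}$. Hence $\hat h\ge h^*$ if $\kappa'$ is large, and so $\|\hat m_{\hat h}-\hat m_{h^*}\|_\infty\le\kappa'\delta(h^*)^{-\tau}$.

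For $d=1$ and $s\le\tau$, the definition of $\hat h$ gives $\|\hat m_{\hat h}-\hat m_{h_0}\|_\infty\le\kappa'\delta h_0^{-\tau}\lesssim h_0^s$. In both cases (6.8) finishes the proof. $\square$

## APPENDIX

### A.1. Proof of Proposition 6.1.

*The event $\Omega$.* For $\lambda,\mu\in\Lambda$ consider the variables

$$\psi_\lambda(Y_1),\quad\psi_\mu(Y_2),\quad T\psi_\lambda(Y_1),\quad\psi_\lambda(Y_1)\psi_\mu(Y_2),\quad Z_k\psi_\lambda(Y_1)\psi_\mu(Y_2).$$

We have $\|\psi_\lambda\|_\infty\lesssim\delta^{-1/2}$ and $\mathbb E[\psi_\lambda(Y_j)^2\mid X]\le M$. By conditional independence and Assumption 3.1, the $p$th absolute moment of each variable is at most $p!\,C^p\delta^{-(p-2)}$ for $p\ge2$. Their number is polynomial in $n$. By Bernstein's inequality, with probability at least $1-1/n$ all their sample means are within

$$C'\big(\sqrt{\log n/n}+\delta^{-1}\log n/n\big)=2C'\delta$$

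of their expectations. Call this event $\Omega$. On $\Omega$, assertion (a) holds, and

$$\big|(\mathbb E_n-\mathbb E)[\mathcal R_\iota(a)\psi_\mu(Y_2)]\big|\lesssim\delta(1+|a|_1/h)\qquad\text{for all }a\text{ and all }\mu\in\Lambda. \tag{A.1}$$

*Truncation.* We have

$$\|K_j^*\psi_\lambda\|_{L^\infty(D)}\lesssim1\ \text{ for all }\lambda,\qquad\|K_j^*\psi_\lambda\|_{L^1(D)}\lesssim\delta\ \text{ for }\lambda\notin\Lambda. \tag{A.2}$$

The first bound follows from $k_j\le M$. For the second, suppose first that $2^{|\lambda|d}>\delta^{-1}$. By duality, the first inequality of Assumption 3.2 bounds the norm by $M2^{-|\lambda|\tau}\le M\delta$. Otherwise $\psi_\lambda$ vanishes on $[-n,n]^d$, and the norm is $\lesssim\delta^{-1/2}e^{-n/M}$.

*A good candidate.* Let $U\in\mathcal B$ be real. We claim that $U$ lies in the $L^1(D)$-closure of the convex set

$$\{K_1^*a:\ a\text{ a finite wavelet sum},\ |a|_1\le M\|U\|_{\mathcal B}\}.$$

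If not, the Hahn–Banach theorem provides a bounded $\varphi$ on $D$ with

$$\int U\varphi>M\|U\|_{\mathcal B}\sup_\lambda|\langle K_1\varphi,\psi_\lambda\rangle|\ge\|U\|_{\mathcal B}\|\varphi\|_*,$$

which contradicts (3.1).

Apply the claim to the real and imaginary parts of the components of $F$, and delete the coefficients outside $\Lambda$. By (A.2) we obtain a family $a^*$ with

$$|a^*|_1\lesssim A_h,\qquad\|K_1^*a^*-F\|_{L^1(D)}\lesssim\delta A_h.$$

For $d=1$ we do this for $\operatorname{Im}w>0$ and take conjugates. Since $|\xi|\lesssim1/h$ on $D$, (3.5), (A.2) and Assumption 3.2 give

$$|\mathbb E[\mathcal R_\iota(a^*)\psi_\mu(Y_2)]|\lesssim\|\rho_\iota(F)f\|_*+h^{-1}\delta A_h\lesssim\delta A_h/h.$$

By (A.1), the criterion (4.1) at $a^*$ is $\lesssim\delta A_h/h$.

*Conclusion.* The same bound holds at $\hat a$, so $|\hat a|_1\lesssim A_h$. By (A.1) and (3.5),

$$|\langle K_2(\hat\rho_\iota f),\psi_\mu\rangle|\lesssim\delta A_h/h\qquad\text{for }\mu\in\Lambda.$$

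By (A.2) we have $\|\hat\rho_\iota\|_\infty\lesssim A_h/h$, and so this bound also holds for $\mu\notin\Lambda$. The lower inequality in Assumption 3.2 now gives (6.2). $\square$

### A.2. Proof of Lemma 6.2.

Let $p:=\xi^\alpha$.

*The case $d=1$.* Partial fractions and the identity $\hat F_w-F_w^\circ=\hat\rho_w/(\xi-w)$ give (6.3). The left-hand side of (6.4) equals

$$\sum_w\frac{p(w)}{q'(w)}\big(\Theta(\xi)-\Theta(w)\big)\hat F_w.$$

This expression vanishes when $\hat F$ is replaced by $F^\circ$, because $\deg(\Theta p)<2N$. We may therefore replace $\hat F_w$ by $\hat\rho_w/(\xi-w)$. It remains to note that

$$\frac{\Theta(\xi)-\Theta(w)}{\xi-w}=h\,\frac{P(\zeta)-P(v+hw)}{\zeta-(v+hw)}.$$

*The case $d\ge2$.* Let $\mathcal I_k$ be the set of sums $\sum_\iota p_\iota(\xi)\hat\rho_\iota$ with fixed polynomials $p_\iota$ of degree at most $k$, and put $\mathcal I_{-1}:=\{0\}$. Move one factor $\xi_k$ at a time inside the bracket. For monomials $p',p''$ with $\deg(p'p'')\le2N$, this gives

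$$p'\hat F[p'']-\hat F[p'p'']\in\mathcal I_{\deg p'-1}.$$

Together with $|\theta_{\alpha'}|\lesssim h^{|\alpha'|}$ and $h\xi=\zeta-v$, this proves (6.4).

For (6.3), write each monomial of $q$ as $p'p''$ with both degrees at most $N$. Since $\deg p\le N$, we have modulo $\mathcal I_{2N-1}$

$$p'p''\hat F[p]\equiv p'\hat F[p''p]\equiv p'p\,\hat F[p'']\equiv p\,\hat F[p'p''].$$

Summing over the monomials of $q$ gives $q\hat F[p]\equiv p\hat F[q]\equiv p$. Divide by $q$. $\square$

### A.3. Proof of Lemma 6.3.

(a) Let $0<\beta\le s_+$. At a level $j$ with $2^jR\le1$, a bounded number of wavelets meet the support of $U_R$, and each coefficient is $\lesssim c(R)R^d2^{jd/2}$. If $2^jR>1$, their number is $\lesssim(2^jR)^d$. The vanishing moments then bound each coefficient by a multiple of $c(R)2^{-jd/2}(2^jR)^{-\beta}$. Hence

$$\sum_{|\lambda|=j}2^{jt}|\langle U_R,\psi_\lambda\rangle|\lesssim c(R)R^d2^{j\tau}\min\{1,(2^jR)^{-\beta}\}. \tag{A.3}$$

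For $\beta>\tau$, the sum over $j$ is $\lesssim c(R)R^{d-\tau}$.

(b) Multiply by a fixed smooth cutoff equal to $1$ on $D$, and by a smooth dyadic partition of unity centered at $x_v$. The maps

$$\zeta_R(u):=\frac{\zeta(x_v+Ru)-v}{R}$$

are bounded in $C^s$ on bounded sets, and in $C^{s_+}$ if $\zeta$ is affine. They satisfy $|\zeta_R(u)|\sim|u|$. On the region $|y|+h/R\sim1$, the function $y\mapsto(R/h)^k\Upsilon(Ry/h)$ has bounded derivatives of every order. By Taylor's formula, $y\mapsto R^{-s}(\nu-P)(v+Ry)$ is bounded in $C^s$ on bounded sets. Composition with $\zeta_R$ preserves these bounds, because either $s>1$ or $\zeta$ is affine. $\square$

### A.4. Proof of Lemma 6.4.

*Projection.* Let $\bar U$ be the wavelet projection of $U$ onto the levels with $2^j\le1/h$. By (A.3),

$$\|\bar U\|_{\mathcal B}\lesssim\sum_R\sum_{2^j\le1/h}h\,2^{j(\tau-\beta)}\lesssim h^{1+\beta-\tau}\log^2(1/h).$$

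The projection error of $U_R$ is $\lesssim hR^{\beta-1}(h/R)^\beta=h^{1+\beta}/R$. It vanishes outside a neighborhood of width $O(h)$ of the support of $U_R$. Thus $|\bar U-U|(u)\lesssim h^{1+\beta}/|u|_h$ on $D$. Since $|\xi-w|\sim|u|_h/h$, the function $\mathcal E_0:=(\xi-w)(\bar U-U)$ is $O(h^\beta)$.

*Local correction.* Divide $D$ into intervals $I$ of length $h$. Let $\phi_I$ be the rescaling to $I$ of a fixed nonzero, nonnegative function in $C_c^\infty((0,1))$. On $I$ we have $|\xi-w|\sim\ell_I$ for a number $\ell_I\geq1$, and

$$\sum_I\ell_I^{-1}\lesssim\log(1/h),\qquad\sum_I\ell_I^{-2}\lesssim1.$$

There is a unimodular $c_I$ with $\operatorname{Re}(c_I(\xi-w))\gtrsim\ell_I$ on $I$. When $\ell_I$ is below a large constant, use the imaginary part of $\xi-w$. Otherwise use the real part, which then has constant sign. For polynomials $p$ of degree less than $s_+$, it follows that

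$$\Big|\int_I(\xi-w)\phi_I|p|^2f\Big|\gtrsim\ell_Ih\sup_I|p|^2.$$

Hence there is a unique polynomial $p_I$ of degree less than $s_+$ such that

$$\int_I\big(\mathcal E_0+(\xi-w)\phi_Ip_I\big)\bar p\,f=0\qquad\text{for all such }p,$$

and $\sup_I|p_I|\lesssim h^\beta/\ell_I$.

Put $\tilde U:=\bar U+\sum_I\phi_Ip_I$. The estimate (A.3), with radius $h$ and smoothness $s_+$, gives $\|\phi_Ip_I\|_{\mathcal B}\lesssim h^{1+\beta-\tau}/\ell_I$. This proves the first bound.

*The residual.* The function $\mathcal Ef$ is $O(h^\beta)$, and on each $I$ it annihilates polynomials of degree less than $s_+$. Expanding $\psi_\lambda$ on each $I$ yields, for $|\lambda|=j$,

$$2^{-jt}|\langle\mathcal Ef,\psi_\lambda\rangle|\lesssim h^\beta2^{-j\tau}\min\{1,(2^jh)^{s_+}\}\le h^{\beta+\tau}.$$

This is the second bound. Finally, $1/(\xi-w)$ oscillates by $O(\ell_I^{-2})$ on $I$, and $\mathcal Ef$ has mean zero there. Summing over $I$ gives the third bound. $\square$

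### A.5. Proof of Lemma 6.5.

For $k$ the assertions follow from Appendix A.6. Write $V:=V_\omega$.

Since $V$ fixes affine functions, $k_\omega(\cdot\mid u)$ has integral $1$ and mean $u$. Since $\log G$ is uniformly continuous, the entries of a fiber of $k(y\mid\cdot)$ agree up to a factor $1+o(1)$, uniformly in $y$. The matrices $\mathsf A_\vartheta$ are bounded and fix constant sequences. Hence $k_\omega/k\to1$ uniformly as $h\to0$. This gives positivity, the comparison with $G$, and the conditions of Assumption 3.1.

The operator with kernel $k_\omega$ is $KV^*$, where $K$ is convolution with $G$. The adjoint $V^*=V^{-1}$ has the same form as $V$, with transposed matrices. It is bounded on $L^\infty(D)$, which gives the first inequality of Assumption 3.2.

Next we show that $V$ and $V^*$ are bounded on $\mathcal B$, uniformly in $h$ and $\omega$. They are clearly bounded on $L^1$. On a block $B$, the operator $V-\mathrm{Id}$ is a finite sum of translations followed by multiplications. The multipliers are supported in the interior of $B$ and have $j$th derivatives $O(h^{-j})$. Moreover, $V-\mathrm{Id}$ annihilates polynomials of degree less than $s_+$. Subtracting the Bramble–Hilbert polynomial and applying Leibniz's rule gives

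$$\|\nabla^j(V-\mathrm{Id})U\|_{L^1(B)}\lesssim h^{s_+-j}\|\nabla^{s_+}U\|_{L^1(B)},\qquad0\le j\le s_+.$$

Summing over the blocks shows that $V$ is bounded on the Sobolev space $W^{s_+,1}$. By interpolation it is bounded on $\mathcal B$, and the same argument applies to $V^*$.

By duality, $\|V^*\varphi\|_*\sim\|\varphi\|_*$ for bounded $\varphi$ on $D$. So $KV^*$ inherits the remaining inequalities of Assumption 3.2 from $K$. $\square$

### A.6. Some classical tools.

*Function spaces.* We use the wavelet characterization of Besov spaces and the interpolation identity $(L^1,W^{s_+,1})_{\tau/s_+,1}=B^\tau_{1,1}$; see [4] and [19]. The Bramble–Hilbert lemma [4] provides, on a block $B$, a polynomial $p$ of degree less than $s_+$ such that

$$\|\nabla^j(U-p)\|_{L^1(B)}\lesssim h^{s_+-j}\|\nabla^{s_+}U\|_{L^1(B)},\qquad0\le j\le s_+.$$

*The Bessel kernel.* Let $G$ have Fourier transform $(1+|\eta|^2)^{-t/2}$. Convolution with $G$ is an isomorphism from $B^\sigma_{\infty,\infty}$ onto $B^{\sigma+t}_{\infty,\infty}$ for every real $\sigma$ [19].

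For $t>d$, $G$ is a symmetric, strictly positive, bounded and continuous probability density with exponential decay. It is smooth away from the origin, and $|\partial^\alpha G|\le C_\alpha G$ on $\{|y|\ge1\}$. These facts follow from its expression through modified Bessel functions [1]. In particular $\log G$ is uniformly continuous, and $G(y-u)\sim G(y)$ for bounded $u$.

Let $\Delta^l$ denote the difference of order $l$ with step $he_1$, where $l\ne t-d/2$. For bounded $u$,

$$\|\Delta^lG(\cdot-u)\|_{\mathcal H}\lesssim h^{\min\{l,\,t-d/2\}}. \tag{A.4}$$

Indeed, on a large fixed ball the weight $1/G$ is bounded, and Plancherel's formula bounds the squared norm by a multiple of

$$\int\min\{1,h|\eta|\}^{2l}(1+|\eta|^2)^{-t}\,d\eta.$$

Outside this ball the difference is $\lesssim h^lG(y)$.

*Testing bounds.* We use Theorems 2.5 and 2.12 of [20] in the following forms. If $J+1\geq3$ parameters are $2\epsilon$-separated, and their laws are within Kullback–Leibler divergence $(\log J)/10$ of one of them, then the minimax risk is $\gtrsim\epsilon$ (Fano). If laws are indexed by a hypercube and neighboring laws have bounded $\chi^2$-divergence, then the minimax Hamming risk is at least a fixed fraction of the dimension (Assouad).

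## REFERENCES

[1] ARONSZAJN, N. and SMITH, K. T. (1961). Theory of Bessel potentials. I. *Ann. Inst. Fourier* **11** 385–475.

[2] BELLONI, A., ROSENBAUM, M. and TSYBAKOV, A. B. (2017). Linear and conic programming estimators in high dimensional errors-in-variables models. *J. R. Stat. Soc. Ser. B* **79** 939–956.

[3] BONHOMME, S., JOCHMANS, K. and ROBIN, J.-M. (2016). Estimating multivariate latent-structure models. *Ann. Statist.* **44** 540–563.

[4] COHEN, A. (2003). *Numerical Analysis of Wavelet Methods*. North-Holland, Amsterdam.

[5] COLBROOK, M., HORNING, A. and TOWNSEND, A. (2021). Computing spectral measures of self-adjoint operators. *SIAM Rev.* **63** 489–524.

[6] DELAIGLE, A., FAN, J. and CARROLL, R. J. (2009). A design-adaptive local polynomial estimator for the errors-in-variables problem. *J. Amer. Statist. Assoc.* **104** 348–359.

[7] DELAIGLE, A., HALL, P. and MEISTER, A. (2008). On deconvolution with repeated measurements. *Ann. Statist.* **36** 665–685.

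[8] EFROMOVICH, S. and KOLTCHINSKII, V. (2001). On inverse problems with unknown operators. *IEEE Trans. Inform. Theory* **47** 2876–2894.

[9] EVDOKIMOV, K. S. and ZELENEEV, A. (2024). Nonparametric identification and estimation with non-classical errors-in-variables. arXiv:2403.11309.

[10] FAN, J. and TRUONG, Y. K. (1993). Nonparametric regression with errors in variables. *Ann. Statist.* **21** 1900–1925.

[11] HALL, P. and HOROWITZ, J. L. (2005). Nonparametric methods for inference in the presence of instrumental variables. *Ann. Statist.* **33** 2904–2929.

[12] HOFFMANN, M. and REISS, M. (2008). Nonlinear estimation for linear inverse problems with error in the operator. *Ann. Statist.* **36** 310–336.

[13] HU, Y. and SCHENNACH, S. M. (2008). Instrumental variable treatment of nonclassical measurement error models. *Econometrica* **76** 195–216.

[14] LEPSKI, O. V. (1991). Asymptotically minimax adaptive estimation. I. *Theory Probab. Appl.* **36** 682–697.

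[15] MIAO, W., GENG, Z. and TCHETGEN TCHETGEN, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* **105** 987–993.

[16] ROSENBAUM, M. and TSYBAKOV, A. B. (2010). Sparse recovery under matrix uncertainty. *Ann. Statist.* **38** 2620–2651.

[17] SCHENNACH, S. M. (2004). Nonparametric regression in the presence of measurement error. *Econometric Theory* **20** 1046–1093.

[18] SCHENNACH, S. M. (2022). Measurement systems. *J. Econ. Lit.* **60** 1223–1263.

[19] TRIEBEL, H. (1983). *Theory of Function Spaces*. Birkhäuser, Basel.

[20] TSYBAKOV, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.
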